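\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\NN}{\mathcal N}
\newcommand{\SG}{\mathcal S}
\newcommand{\dmod}{\text{-}\mathrm{mod}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\CK}{\omega_1^{\mathrm{CK}}}

\title[Stable radical and quasi-serial components]{On the stable radical of the module category: quasi-serial components and finite presentations}
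\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{radical of the module category, stable rank, stable tube, Auslander--Reiten quiver, Church--Kleene ordinal}
\subjclass[2020]{16G70, 16G60, 16S90, 03D70}

\begin{document}

\begin{abstract}
Let $\Lambda$ be a finite-dimensional algebra over an algebraically closed field, and let $\st(\Lambda)$ be the ordinal at which the powers of the radical of $\Lambda\dmod$ become constant. Srivastava, Sinha and Kuber proved $\st(\Lambda)<\omega^2$ for special biserial algebras and conjectured this bound for all tame algebras. We show that, for every $\Lambda$, the $\omega$-th power of the radical is idempotent modulo the modules outside the stable tubes and the $\Z A_\infty$-components. So the morphisms between these remaining modules determine $\st(\Lambda)$ beyond $\omega$ up to an error of at most $2$. This gives the conjectured bound for all algebras whose Auslander--Reiten components are generalized standard. We also show that the stable rank of a finitely presented algebra is at most the Church--Kleene ordinal, and that this value occurs in characteristic zero. The conjecture for arbitrary tame algebras is not settled here.
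\end{abstract}

\maketitle

\section{Introduction}
Throughout, $\K$ is an algebraically closed field, $\Lambda$ is a finite-dimensional $\K$-algebra, and $\Lambda\dmod$ is the category of finite-dimensional left $\Lambda$-modules. We write $D$ for the $\K$-dual, $\tau$ for the Auslander--Reiten (A-R) translation and $\rad$ for the radical of $\Lambda\dmod$. Following Prest \cite{Pre} and Schr\"oer \cite{Sch}, the finite powers of $\rad$ are continued by setting
\[
\rad^\lambda:=\bigcap_{\nu<\lambda}\rad^\nu,\qquad \rad^{\lambda+n}:=(\rad^\lambda)^{n+1}
\]
for a limit ordinal $\lambda$ and $n\in\N$. The intersection $\rad^\infty$ of all these ideals is the \emph{stable radical}. The least $\nu$ with $\rad^\nu=\rad^\infty$ is the \emph{stable rank} $\st(\Lambda)$.

Schr\"oer \cite{Sch} showed that a special biserial algebra is domestic exactly when $\rad^{\omega^2}=0$. After work of Gupta, Kuber and Sardar \cite{GKS}, the bound $\st(\Lambda)<\omega^2$ was obtained for all special biserial algebras by Srivastava, Sinha and Kuber \cite{SSK}; see \cite{Sar} for a geometric treatment of string algebras. It is conjectured in \cite[Conjecture~1]{SSK} that this bound holds for every tame algebra, and that $\omega^2\le\st(\Lambda)<\omega^\omega$ for every wild algebra. The reason offered for the bound $\omega^\omega$ is that $\Lambda$ has a finite presentation. Outside the special biserial case the known results are mostly qualitative. For instance, $\rad^\infty=0$ when the Krull--Gabriel dimension is defined \cite{Kra}, and $\rad^\infty\neq0$ when $\Lambda$ is wild \cite{Sto}.

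The proof in \cite{SSK} has two halves. One controls the morphisms between string modules. The other shows that the band modules change the answer only by a finite amount. Both use the classification of modules and morphisms. Our first theorem is a counterpart of the second half for every algebra.

A component of the A-R quiver is \emph{regular} if it contains no projective and no injective module. We call it \emph{quasi-serial} if it is regular and is either a stable tube or of shape $\Z A_\infty$. Let $\NN$ be the additive closure of the components that are not quasi-serial. For an additive subcategory $\mathcal C$, let $[\mathcal C]$ be the ideal of morphisms that factor through an object of $\mathcal C$. Let $\st_\NN(\Lambda)$ be the least $\nu$ such that $\rad^\nu(X,Y)=\rad^\infty(X,Y)$ for all $X,Y\in\NN$; the powers are still formed in $\Lambda\dmod$.

\begin{mainthm}\label{thm:qs}
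For every finite-dimensional algebra $\Lambda$ we have $\rad^\omega\subseteq\rad^\infty+[\NN]$. Consequently
\[
\st_\NN(\Lambda)\le\st(\Lambda)\le\max\{\omega,\st_\NN(\Lambda)\}+2 .
\]
\end{mainthm}

If $\Lambda$ is tame then $\NN$ has only finitely many indecomposables of each dimension. Indeed, almost all indecomposables of a given dimension lie in homogeneous tubes by a theorem of Crawley-Boevey \cite{CB88}, whose converse is proved in \cite{CCWX}.

A component is \emph{generalized standard} \cite{Sko94} if $\rad^\omega(X,Y)=0$ for all $X,Y$ in it. Call a component \emph{narrow} if some finite set of its vertices meets every path in it that is infinite in both directions.

\begin{maincor}\label{cor:bound}
Suppose that only finitely many A-R components of $\Lambda$ are not quasi-serial, and that each of these is generalized standard or narrow. Then $\st(\Lambda)<\omega\cdot2$. This applies to every algebra all of whose components are generalized standard, and in particular to every strongly simply connected algebra of polynomial growth.
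\end{maincor}

The corollary also applies to wild hereditary algebras, so the lower bound conjectured for wild algebras fails. For these algebras the result is close to the factorization theorems of Kerner \cite{Ker}.

For morphisms between tubes we can replace $\NN$ by a subcategory that always has finitely many components. Let $\SG$ be the additive closure of the non-regular components.

\begin{mainthm}\label{thm:tubes}
Let $\Lambda$ be any finite-dimensional algebra. If $X$ and $Y$ lie in stable tubes, then
\[
\rad^\omega(X,Y)\subseteq\rad^\infty(X,Y)+[\SG](X,Y).
\]
In particular, if $\rad^\infty=0$ then every morphism between two different stable tubes factors through $\SG$.
\end{mainthm}

Our last theorem finds the bound that does follow from a finite presentation. The stable rank makes sense for the category $R\dmod$ of finite-dimensional modules over any $\K$-algebra $R$. Let $\CK$ be the least non-computable ordinal.

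\begin{mainthm}\label{thm:ck}
Every finitely presented $\K$-algebra $R$, and hence every finite-dimensional one, satisfies $\st(R)\le\CK$. If $\operatorname{char}\K=0$, there is a finitely presented $\K$-algebra $R$ with $\st(R)=\CK$.
\end{mainthm}

The algebra constructed in Theorem~\ref{thm:ck} is infinite-dimensional. It does not refute the bound $\omega^\omega$, but it shows that this bound cannot be deduced from finite presentability alone. These results fall short of the tame case of \cite[Conjecture~1]{SSK}: we prove no bound in general when components of shape $\Z A_\infty^\infty$ or $\Z D_\infty$ are present.

\subsection*{A sketch of the proof of Theorem \ref{thm:qs}}
We attach to a functor an integer, its \emph{flux}. This is the failure of the functor to be additive on almost split sequences, weighted by dimension. A finitely presented functor that vanishes on injectives has flux zero. In a quasi-serial component, both a ray and a coray have strictly positive flux.

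Suppose that $\rad^\omega$ were not idempotent modulo $[\NN]$. There would then be a finitely presented functor of infinite length, supported on quasi-serial components and killed by $(\rad^\omega)^2$. Up to finitely many composition factors, its upper layer consists of rays and its lower layer of corays. Its flux is thus both zero and positive, which is absurd. For Theorem~\ref{thm:tubes} we choose the functor invariant under a power of $\tau$, and this confines its failure of additivity to the tubes.

The formula for multiplicities of direct summands that underlies the flux goes back to Butler \cite{But} and Auslander \cite{Aus}. Detecting ideals by finitely presented functors is a method of \cite{Kra}.

\subsection*{Contents of sections}
The flux is introduced and computed in \S~\ref{sec:flux}. Theorems~\ref{thm:qs} and~\ref{thm:tubes} and Corollary~\ref{cor:bound} are proved in \S~\ref{sec:proofs}. Theorem~\ref{thm:ck} is proved in \S~\ref{sec:ck}, which can be read independently of the flux. In \S~\ref{sec:conj} we explain where the method stops and propose a corrected conjecture.

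\section{Computing the flux of a functor}\label{sec:flux}
The aim of this section is Proposition~\ref{prop:key}. We fix notation in \S~\ref{sub:prelim}, define the flux in \S~\ref{sub:flux}, and evaluate it on quasi-serial components in \S~\ref{sub:rays}. We use \cite{ARS} as a reference for almost split sequences.

\subsection{Ideals and functors}\label{sub:prelim}
Put $J_0:=\rad$ and $J_{\beta+1}:=\bigcap_{n\geq1}J_\beta^n$, and take intersections at limit ordinals. Thus $J_\beta=\rad^{\omega\cdot\beta}$ for $\beta\geq1$. We abbreviate $J:=J_1=\rad^\omega$. Since Hom-spaces are finite-dimensional, a descending chain of ideals is eventually constant on each $\Hom(X,Y)$. In particular, intersecting such a chain commutes with adding a fixed ideal. We use this without further comment.

Functors are covariant and $\K$-linear, with values in finite-dimensional vector spaces. An ideal \emph{kills} a functor $F$ if $F(f)=0$ for every $f$ in the ideal. We write $\langle x\rangle$ for the subfunctor generated by an element $x$. The finitely presented functors on $\Lambda\dmod$ form an abelian category, which contains $D\Hom(-,Y)$ for every $Y$.

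For a subspace $U\subseteq\Hom(X,Y)$ define
\[
F_U(M):=\Hom(X,M)\big/\{g\mid hg\in U\text{ for all }h\in\Hom(M,Y)\}.
\]
This is the image of the natural transformation
\[
\Hom(X,-)\longrightarrow\Hom_\K\big(\Hom(-,Y),\Hom(X,Y)/U\big).
\]
Hence $F_U$ is finitely presented and embeds in a finite direct sum of copies of $D\Hom(-,Y)$. If $f\in\Hom(X,Y)$ satisfies $F_U(f)=0$, then $f\in U$, as one sees by applying $F_U(f)$ to the class of $1_X$.

\subsection{The flux}\label{sub:flux}
For an indecomposable module $Z$, let $E_Z\to Z$ be the minimal right almost split map. Its kernel is $\tau Z$, which is $0$ when $Z$ is projective.

\begin{defn}
Let $H$ be a functor on the additive closure of a union of A-R components. For $Z$ in one of these components put
\[
\chi_H(Z):=\dim H(\tau Z)-\dim H(E_Z)+\dim H(Z).
\]
If $\chi_H$ has finite support, the \emph{flux} of $H$ is $\fl(H):=\sum_Z\chi_H(Z)\dim Z$.
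\end{defn}

Both $\chi_H$ and $\fl(H)$ depend only on the function $\dim H$, and both are additive in it.

\begin{lem}\label{lem:total}
If $F$ is a finitely presented functor on $\Lambda\dmod$, then $\chi_F$ has finite support and $\fl(F)=\dim F(D\Lambda)$.
\end{lem}
\begin{proof}
First let $F=\Hom(M,-)$. The sequence
\[
0\to\Hom(M,\tau Z)\to\Hom(M,E_Z)\to\rad(M,Z)\to0
\]
is exact, so $\chi_F(Z)$ is the multiplicity of $Z$ as a direct summand of $M$. Hence $\fl(F)=\dim M=\dim\Hom(M,D\Lambda)$. A general $F$ has a resolution
\[
0\to\Hom(C,-)\to\Hom(B,-)\to\Hom(A,-)\to F\to0,
\]
and the claim follows by additivity.
\end{proof}

\subsection{Rays and corays}\label{sub:rays}
In this subsection $\Q$ is the additive closure of a union of quasi-serial components. Its indecomposables are the modules $C[m]$, where $C=C[1]$ lies at the mouth of its component and $m\geq1$. With $C':=\tau^{-1}C$ and $C[0]:=0$, the almost split sequences are
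\begin{equation}\label{eq:mesh}
0\to C[m]\to C[m+1]\oplus C'[m-1]\to C'[m]\to0 .
\end{equation}
Induction on $m$ gives $\dim C[m]=\sum_{i=0}^{m-1}\dim\tau^{-i}C$. For $n\ge1$, the set $\{C[m]\mid m\geq n\}$ is a \emph{ray} and the set $\{(\tau^{m-1}C)[m]\mid m\geq n\}$ is a \emph{coray}.

\begin{lem}\label{lem:positive}
Let $H$ be a functor on $\Q$ such that $\dim H$, on indecomposables, is the characteristic function of a single module, of a ray, or of a coray. Then $\chi_H$ has finite support. Moreover $\fl(H)=0$ in the first case, and $\fl(H)>0$ in the other two.
\end{lem}
\begin{proof}
Let $\delta_M$ be the function that records the multiplicities of the indecomposable summands of $M$. If $\dim H=\delta_Z$, then
\[
\chi_H=\delta_Z-\delta_{E_{\tau^{-1}Z}}+\delta_{\tau^{-1}Z},
\]
so the flux is zero. In the other two cases we sum these expressions. The sums are finite at each module, and they telescope.

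For the ray $\{C[m]\mid m\ge n\}$ we get
\[
\chi_H=\sum_{m\geq n}\big(\delta_{C[m]}-\delta_{C[m+1]}-\delta_{C'[m-1]}+\delta_{C'[m]}\big)=\delta_{C[n]}-\delta_{C'[n-1]}.
\]
Hence $\fl(H)=\dim C>0$.

For the coray, put $Y_m:=(\tau^{m-1}C)[m]$ and $Y'_m:=\tau^{-1}Y_m$. By \eqref{eq:mesh}, the almost split sequence starting at $Y_m$ has middle term $Y'_{m+1}\oplus Y_{m-1}$. So
\[
\chi_H=\sum_{m\geq n}\big(\delta_{Y_m}-\delta_{Y_{m-1}}-\delta_{Y'_{m+1}}+\delta_{Y'_m}\big)=\delta_{Y'_n}-\delta_{Y_{n-1}}.
\]
Hence $\fl(H)=\dim\tau^{-1}C>0$.
\end{proof}

\begin{lem}\label{lem:layers}
Let $H$ be a functor on $\Q$ that is killed by $J$. Suppose that $H$ is a quotient of $\Hom(X,-)$ for some $X\in\Q$, or a subfunctor of $D\Hom(-,Y)$ for some $Y\in\Q$. Then $\chi_H$ has finite support and $\fl(H)\geq0$. If $\fl(H)=0$, then $H$ has finite length.
\end{lem}
\begin{proof}
Let $H$ be a quotient of $\Hom(X,-)$. We claim that $H$ has a finite filtration in which every factor is simple or has the dimension function of a ray. By filtering, we may assume $H=\langle x\rangle$ with $x\in H(C[n])$. We use induction on $n$.

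Choose an irreducible map $p_n\colon C[n]\to C'[n-1]$, or let $p_n=0$ if $n=1$. The subfunctor $\langle p_nx\rangle$ is zero or is covered by the induction hypothesis. Passing to the quotient, we may therefore assume $p_nx=0$.

Suppose $p_m$ has been chosen for some $m\geq n$. Complete it to an almost split sequence \eqref{eq:mesh}. Write $(i_m,p_m)$ for the components of its first map and $(p_{m+1},j_m)$ for those of its second map. Then $p_{m+1}$ is irreducible and $p_{m+1}i_m=-j_mp_m$. Put $x_n:=x$ and $x_{m+1}:=i_mx_m$. By induction, $p_mx_m=0$ for all $m\ge n$.

Every radical map out of $C[m]$ factors through $(i_m,p_m)$. So if $x_m\neq0$, then $\langle x_m\rangle/\langle x_{m+1}\rangle$ is the simple functor at $C[m]$. For a fixed $Z$ and large $m$ we have
\[
\langle x_m\rangle(Z)\subseteq\rad^{m-n}(C[n],Z)\,x=J(C[n],Z)\,x=0 .
\]
Thus either some $x_m$ is zero and $H$ has finite length, or $H$ has the dimension function of a ray. This proves the claim.

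If $H\subseteq D\Hom(-,Y)$, apply the claim over $\Lambda^{\mathrm{op}}$ to the functor $DM\mapsto DH(M)$. Duality preserves quasi-serial components and exchanges rays with corays. So $H$ has a finite filtration in which every factor is simple or has the dimension function of a coray. In both cases Lemma~\ref{lem:positive} finishes the proof.
\end{proof}

For $X,Y\in\Q$, let $J_\Q^n(X,Y)$ be the set of composites of $n$ morphisms of $J$ in which all intermediate objects lie in $\Q$. This defines an ideal of $\Q$, because $\Q$ is closed under direct sums.

\begin{prop}\label{prop:key}
Let $X,Y\in\Q$, and let $U\subseteq\Hom(X,Y)$ be a subspace containing $J_\Q^2(X,Y)$. Suppose that $F_U(D\Lambda)=0$ and that the support of $\chi_{F_U}$ lies in $\Q$. Then $J(X,Y)\subseteq U$.
\end{prop}
\begin{proof}
Let $H$ be the restriction of $F_U$ to $\Q$. By the hypotheses and Lemma~\ref{lem:total}, $\fl(H)=\fl(F_U)=0$.

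Let $H'\subseteq H$ be the image of $J(X,-)$. Then $H/H'$ is a quotient of $\Hom(X,-)$ killed by $J$. The functor $H'$ is also killed by $J$, since $J^2_\Q(X,Y)\subseteq U$, and it embeds in $D\Hom(-,Y^w)$ for some $w$. By Lemma~\ref{lem:layers} both $H'$ and $H/H'$ have non-negative flux. The two fluxes add up to zero, so both vanish. Hence $H$ has finite length, say $\ell$.

Let $X_0:=X$. Inductively, let $u_i\colon X_{i-1}\to X_i$ be the direct sum of the minimal left almost split maps starting at the summands of $X_{i-1}$. Each $u_i$ is a radical map in $\Q$, so $H(u_\ell\cdots u_1)=0$. Every $f\in J(X,Y)$ lies in $\rad^\ell$ and therefore factors through $u_\ell\cdots u_1$. Thus $F_U(f)=0$, and so $f\in U$.
\end{proof}

\section{The proofs of Theorems \ref{thm:qs} and \ref{thm:tubes}}\label{sec:proofs}
We verify the hypotheses of Proposition~\ref{prop:key} for all quasi-serial components in \S~\ref{sub:qs}, and for the stable tubes alone in \S~\ref{sub:tubes}. Corollary~\ref{cor:bound} is deduced in \S~\ref{sub:bound}.

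\subsection{The case of all quasi-serial components}\label{sub:qs}
We first pass from idempotency to the stable radical.

\begin{lem}\label{lem:idem}
Let $\Q$ be as in \S~\ref{sub:rays}, and let $I$ be an ideal of $\Lambda\dmod$. If $J\subseteq J_\Q^2+I$ on $\Q$, then $J\subseteq\rad^\infty+I$ on $\Q$.
\end{lem}
\begin{proof}
Iterating the hypothesis gives $J\subseteq J^n_\Q+I$ on $\Q$ for every $n$. We show by induction on $\beta\ge1$ that $J\subseteq J_\beta+I$ on $\Q$. This is trivial for $\beta=1$. If it holds for $\beta$, then $J\subseteq J_\Q^n+I\subseteq J_\beta^n+I$ for all $n$, so it holds for $\beta+1$. At a limit ordinal we intersect a descending chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qs}]
Let $\Q$ be the additive closure of all quasi-serial components, and let $I:=[\NN]$. For $X,Y\in\Q$ put $U:=J^2_\Q(X,Y)+I(X,Y)$. Then $F_U$ vanishes on $\NN$. Since $\NN$ contains $D\Lambda$ and is the additive closure of a union of components, Proposition~\ref{prop:key} applies and gives $J(X,Y)\subseteq U$. By Lemma~\ref{lem:idem}, $J\subseteq\rad^\infty+I$ on $\Q$. A morphism whose source or target lies in $\NN$ belongs to $I$. So the inclusion holds on all of $\Lambda\dmod$.

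The inequality $\st_\NN(\Lambda)\le\st(\Lambda)$ is clear. For the other one, write $\max\{\omega,\st_\NN(\Lambda)\}=\omega\cdot\beta+n$ with $\beta\geq1$ and $n\in\N$. Then
\[
\rad^{\omega\cdot\beta+n+2}=J_\beta^{n+3}\subseteq J\,J_\beta^{n+1}J\subseteq\rad^\infty+I\,J_\beta^{n+1}I .
\]
The ideal $I\,J_\beta^{n+1}I$ is generated by morphisms of $\rad^{\omega\cdot\beta+n}$ between objects of $\NN$, and these lie in $\rad^\infty$.
\end{proof}

\subsection{The case of stable tubes}\label{sub:tubes}
Here the functor $F_U$ may be non-zero on regular components of any shape. The translation $\tau$ nevertheless locates the support of $\chi_{F_U}$.

\begin{proof}[Proof of Theorem \ref{thm:tubes}]
Let $\T$ be the additive closure of the stable tubes, and let $I:=[\SG]$. The translation $\tau$ is an equivalence from $\Lambda\dmod$ modulo projectives to $\Lambda\dmod$ modulo injectives. It matches the non-projective indecomposables of $\SG$ with the non-injective ones. Hence it induces an autoequivalence of $\mathcal A:=\Lambda\dmod/I$.

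The image of $\rad$ in $\mathcal A$ is the radical of $\mathcal A$, and the image of $J$ is the intersection of its finite powers. So $\tau$ preserves the image of $J$. It also preserves $\T$, and therefore the image of $J_\T^2$.

Let $X,Y\in\T$, and put $U:=J^2_\T(X,Y)+I(X,Y)$ and $F:=F_U$. Choose $r\geq1$ with $\tau^rX\cong X$ and $\tau^rY\cong Y$. For any module $M$, the number $\dim F(M)$ is the rank of the map
\[
\mathcal A(X,M)\longrightarrow\Hom_\K\big(\mathcal A(M,Y),\,\mathcal A(X,Y)/\overline U\big),
\]
where $\overline U$ is the image of $J_\T^2(X,Y)$. Applying $\tau^r$ shows that $\dim F(\tau^rM)=\dim F(M)$ for every $M$ in a regular component. It follows that $\chi_F(\tau^rZ)=\chi_F(Z)$ for every $Z$ in a regular component.

As $F$ vanishes on $\SG$, we have $F(D\Lambda)=0$, and $\chi_F$ is supported on regular components. This support is finite by Lemma~\ref{lem:total} and invariant under $\tau^r$. So it consists of $\tau$-periodic modules. A regular component containing a $\tau$-periodic module is a stable tube \cite{HPR}. Thus the support of $\chi_F$ lies in $\T$.

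Proposition~\ref{prop:key} now gives $J\subseteq J^2_\T+I$ on $\T$, and Lemma~\ref{lem:idem} gives the asserted inclusion. The last statement of the theorem follows because morphisms between different components lie in $J$.
\end{proof}

\subsection{Bounding the stable rank}\label{sub:bound}
\begin{lem}\label{lem:nilp}
Let $\mathcal C$ be the additive closure of finitely many components, each of which is generalized standard or narrow. There is $m\geq1$ such that every composite of $m$ morphisms of $J$ between objects of $\mathcal C$ is zero.
\end{lem}
\begin{proof}
For each narrow component choose a finite set of vertices as in the definition. Let $\Sigma$ be the union of these sets.

Suppose $Z$ lies in one of the narrow components, and let $f\in J(M,Z)$ and $g\in J(Z,M')$. We claim that $gf$ factors through $\operatorname{add}\Sigma$. We may assume $Z\notin\Sigma$. The A-R quiver is locally finite, so K\"onig's lemma gives $n$ such that either every path of length $n$ starting at $Z$ meets $\Sigma$, or every path of length $n$ ending at $Z$ does. Since $g\in\rad^n$, it is a sum of maps that factor through paths of $n$ irreducible maps starting at $Z$. So in the first case $g$ factors through $\operatorname{add}\Sigma$. Dually, in the second case $f$ does. This proves the claim.

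It suffices to treat a composite $f_m\cdots f_1$ with $f_i\in J(Z_{i-1},Z_i)$ and all $Z_i$ indecomposable. If it is non-zero, then each generalized standard component contains at most one term of the sequence $Z_0,\dots,Z_m$. So all but a bounded number of the $Z_i$ lie in narrow components.

Apply the claim to $f_{i+1}f_i$ for each such $i<m$ with $i\equiv1\pmod3$. Any two of these pairs are separated by at least one further radical map. Hence $f_m\cdots f_1$ factors through a chain of radical maps in $\operatorname{add}\Sigma$ whose length tends to infinity with $m$. As $\Sigma$ is finite, the radical of $\operatorname{add}\Sigma$ is nilpotent. This bounds $m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bound}]
Apply Lemma~\ref{lem:nilp} to $\mathcal C=\NN$, and put $I:=[\NN]$. In the product $J^{2m+1}$, use Theorem~\ref{thm:qs} on every factor in an odd position. This gives
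\[
J^{2m+1}\subseteq\rad^\infty+I(JI)^m=\rad^\infty .
\]
So $\st(\Lambda)\leq\omega+2m$.

For any algebra, all but finitely many generalized standard components are stable tubes \cite{Sko94}. This gives the second assertion. Every component of a strongly simply connected algebra of polynomial growth is standard \cite{Sko97}, and standard components are generalized standard \cite{Liu}. This gives the third.
\end{proof}

For a representation-infinite hereditary algebra, the preprojective and preinjective components are narrow and all other components are quasi-serial \cite{Rin}. This justifies the remark made after Corollary~\ref{cor:bound}.

\section{Stable ranks of finitely presented algebras}\label{sec:ck}
We prove Theorem~\ref{thm:ck}, using the ideals $J_\beta$ of \S~\ref{sub:prelim} for the category $R\dmod$. The upper bound is obtained in \S~\ref{sub:upper}. In \S~\ref{sub:programs} we turn a counter program into a finitely presented algebra whose modules include the string modules of an infinite quiver. In \S~\ref{sub:hammocks} we read off ranks from the resulting hammocks.

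\subsection{The upper bound}\label{sub:upper}
We use a theorem of Spector \cite{Spe}: the transfinite iteration of a monotone arithmetical operator on subsets of $\N$, started at the empty set, reaches a fixed point by stage $\CK$.

\begin{prop}\label{prop:upper}
If $R$ is a finitely presented $\K$-algebra, then $\st(R)\le\CK$.
\end{prop}
\begin{proof}
Regard modules and morphisms as tuples of matrices subject to finitely many polynomial equations. Put $\kappa:=\CK$. Since $\omega\cdot\kappa=\kappa$, we must show that $J_\kappa=J_{\kappa+1}$.

First let $\K$ be countable. Then $\K$ has a computable presentation \cite{Rab}, so the morphisms form a computable set. A morphism $f$ is radical if and only if $1-gf$ is invertible for every $g$ in the opposite direction. This is an arithmetical condition.

For a set $S$ of morphisms, let $\Phi(S)$ consist of the non-radical morphisms together with those $f$ that have the following property: for some $n\geq1$, every factorization $f=f_n\cdots f_1$ has a factor in $S$. The operator $\Phi$ is monotone and arithmetical, and $\Phi(\emptyset)$ is the complement of $J_0$. In an additive category, the $n$-th power of an ideal consists exactly of the composites of $n$ of its members. So $\Phi$ sends the complement of $J_\beta$ to the complement of $J_{\beta+1}$. Spector's theorem now gives $J_\kappa=J_{\kappa+1}$.

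Now let $\K$ be uncountable. Let $L$ be the subfield generated by the coefficients of a finite presentation of $R$. Choose a countable algebraically closed subfield $\K_0\supseteq L$ of infinite transcendence degree. For finite tuples $a$ in $\K_0$ and $b$ in $\K$, some automorphism of $\K$ fixes $L(a)$ and moves $b$ into $\K_0$. Automorphisms fixing $L$ preserve every $J_\beta$.

By induction on $\beta$, a morphism defined over $\K_0$ lies in $J_\beta$ over $\K$ if and only if it does so over $\K_0$. Indeed, a factorization of it, or a witness that it is not radical, can be moved into $\K_0$. Every morphism over $\K$ is conjugate to one over $\K_0$, so the countable case gives the result.
\end{proof}

\subsection{Algebras from counter programs}\label{sub:programs}
A \emph{program} with $d$ counters is a finite directed graph, whose vertices we call \emph{states}, with an initial state $q_0$. Each edge $e$ carries a shift $s_e\in\{-1,0,1\}^d$, a set $Z_e\subseteq\{1,\dots,d\}$ and a sign $\pm$. The edge is \emph{enabled} at $n\in\N^d$ if $n+s_e\in\N^d$ and $n_i=0$ for all $i\in Z_e$. Following it changes $n$ to $n+s_e$. We require the following.
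\begin{itemize}
\item No edge ends at $q_0$, and at most two edges end at any state.
\item Distinct edges starting at the same state have different signs.
\item The last coordinate of every $s_e$ is $1$, so that the last counter is a clock.
\end{itemize}
Counter machines compute all computable functions \cite{Min}. Any such machine, with binary non-deterministic choices allowed, can be put into the above form by adding a clock and some auxiliary states.

Given a program, define a finite quiver $Q$. Its vertices are the states, together with two vertices $u_e,u'_e$ for each edge $e$. An edge $e\colon q\to q'$ contributes three arrows:
\begin{itemize}
\item an arrow $a_e$, which is $q\to u_e$ if the sign of $e$ is $-$, and $u_e\to q$ if it is $+$;
\item an arrow $m_e\colon u_e\to u'_e$;
\item an arrow $b_e$ between $u'_e$ and $q'$.
\end{itemize}
When two edges end at $q'$, we orient one of the two $b$-arrows towards $q'$ and the other away from it. As relations we take all paths of length two that pass through a state and consist of two $a$-arrows or of two $b$-arrows.

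Let $\widetilde Q$ be the quiver with vertices $(x,n)$, where $x$ is a vertex of $Q$ and $n\in\N^d$. It has a copy of each $a_e$ and $b_e$ at every $n$, with the same relations. It has an arrow $(u_e,n)\to(u'_e,n+s_e)$ whenever $e$ is enabled at $n$. Let $\operatorname{rep}\widetilde Q$ be the category of representations of finite total dimension that satisfy the relations.

\begin{lem}\label{lem:factor}
If $\operatorname{char}\K=0$, there is a finitely presented algebra $R$ such that $R\dmod$ has a direct factor equivalent to $\operatorname{rep}\widetilde Q$.
\end{lem}
\begin{proof}
Let $\mathfrak g:=\mathfrak{sl}_2^{\,d}$. For $n\in\N^d$ let $V(n)$ be the simple $\mathfrak g$-module of highest weight $n$. Normalize the Casimir element $c_i$ of the $i$-th factor so that it acts on $V(n)$ by $n_i(n_i+2)$. Put $V_e:=V(|s_{e,1}|,\dots,|s_{e,d}|)$. We define $R$ by declaring that an $R$-module consists of the following data.
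\begin{itemize}
\item For each vertex $x$ of $Q$, a $\mathfrak g$-module $M_x$ with commuting $\mathfrak g$-endomorphisms $t_1,\dots,t_d$ such that $t_i(t_i+2)=c_i$.
\item For the arrows $a_e$ and $b_e$, $\mathfrak g$-homomorphisms that commute with the $t_i$ and satisfy the relations of $Q$.
\item For each $e$, a $\mathfrak g$-homomorphism $m_e\colon V_e\otimes M_{u_e}\to M_{u'_e}$ such that $t_im_e=m_e\big(1\otimes(t_i+s_{e,i})\big)$ for all $i$, and $m_e(1\otimes t_i)=0$ for $i\in Z_e$.
\end{itemize}
After choosing bases of $\mathfrak g$ and of the $V_e$, this is a finite presentation.

Let $M$ be finite-dimensional. By Weyl's theorem each $M_x$ is semisimple over $\mathfrak g$. On the isotypic component of $V(n)$ we have $(t_i-n_i)(t_i+n_i+2)=0$. So the $t_i$ are simultaneously diagonalizable, with eigenvalues in $\Z\setminus\{-1\}$. The arrows change each eigenvalue by at most $1$. Hence $M$ is functorially the direct sum of the part where all eigenvalues are non-negative and the part where some eigenvalue is negative.

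On the first part we have $M_x=\bigoplus_{n\in\N^d}V(n)\otimes M_{x,n}$, with $t_i$ acting as $n_i$. By Schur's lemma, $a_e$ and $b_e$ amount to linear maps between the multiplicity spaces at each $n$. By the Clebsch--Gordan formula, $\Hom_{\mathfrak g}(V_e\otimes V(n),V(n+s_e))$ is one-dimensional whenever $n+s_e\in\N^d$. So $m_e$ amounts to one linear map $M_{u_e,n}\to M_{u'_e,n+s_e}$ for each $n$ at which $e$ is enabled. Passing to multiplicity spaces is therefore the required equivalence.
\end{proof}

\subsection{Hammocks of runs}\label{sub:hammocks}
The bound quiver $\widetilde Q$ satisfies the local axioms of a string algebra. A string that passes through a state uses one $a$-arrow and one $b$-arrow there. So, up to inversion, every string follows a run of the program. Because of the clock, no string visits a vertex twice. Each finite full subquiver of $\widetilde Q$ thus defines a finite-dimensional string algebra without bands. By \cite{BR}, the indecomposables of $\operatorname{rep}\widetilde Q$ are the string modules $M(w)$.

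Fix a vertex $v=(q_0,n)$, and let $L_v$ be the set of strings that start at $v$. Only $a$-arrows meet $v$. So the indecomposables that are non-zero at $v$ are the $M(w)$ with $w\in L_v$, and each of them is one-dimensional at $v$.

Read these strings starting from $v$, and call a letter \emph{direct} if it is traversed along its arrow. Order $L_v$ lexicographically by the rule
\[
\text{direct letter}<\text{end of the string}<\text{inverse letter}.
\]
This is the hammock linear order of \cite{Sch,SSK}. By the description of morphisms between string modules \cite{CB89}, some morphism $M(w)\to M(w')$ is non-zero at $v$ if and only if $w\le w'$. Such a morphism is radical if and only if $w<w'$.

Recall that a linear order is \emph{scattered} if it contains no copy of $\mathbb Q$. The next lemma adapts Schr\"oer's comparison of ranks with order types \cite{Sch}.

\begin{lem}\label{lem:rank}
If $L_v$ is scattered and contains a copy of $\omega^\beta+1$, then $J_\beta\neq J_{\beta+1}$ in $\operatorname{rep}\widetilde Q$.
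\end{lem}
\begin{proof}
Write $w<_\gamma w'$ if some morphism in $J_\gamma(M(w),M(w'))$ is non-zero at $v$. Then $<_0$ is the order $<$. Decomposing intermediate modules into indecomposables shows that $w<_{\gamma+1}w'$ if and only if, for every $k\ge1$, there is a $<_\gamma$-chain of $k$ steps from $w$ to $w'$. For a limit ordinal $\gamma$, the relation $<_\gamma$ is the intersection of the earlier ones.

By induction on $\gamma$, the two ends of any copy of $\omega^\gamma+1$ in $L_v$ are related by $<_\gamma$. So $<_\beta$ is non-empty. If $J_\beta=J_{\beta+1}$, then every pair $w<_\beta w'$ can be refined to $w<_\beta w''<_\beta w'$. Repeated refinement produces a dense suborder of $L_v$, which is a contradiction.
\end{proof}

\begin{lem}\label{lem:scattered}
If only countably many infinite runs start at $v$, then $L_v$ is scattered.
\end{lem}
\begin{proof}
Call $w\in L_v$ \emph{large} if its extensions form a non-scattered order. A large string has a large extension by one letter. Suppose that the large extensions of some large $w$ formed a single infinite branch. The extensions of $w$ would then be an ordered sum of scattered orders, indexed by a suborder of $\omega+\omega^*$. Such a sum is scattered, which is a contradiction.

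So every large string has two large extensions, neither of which extends the other. If the trivial string were large, there would be uncountably many infinite runs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ck}]
The upper bound is Proposition~\ref{prop:upper}. For the example, consider the following single program. Its input is the index of an algorithm deciding membership in a tree $T\subseteq\N^{<\omega}$. It stores a finite sequence $\sigma$, initially empty, and a number $k$.
\begin{enumerate}
\item Follow an edge of sign $-$, and set $k:=0$.
\item Choose between two edges. After the edge of sign $+$, increase $k$ by $1$ and return to (2). After the edge of sign $-$, test whether the sequence $\sigma k$ lies in $T$. If it does, replace $\sigma$ by $\sigma k$ and return to (1). Otherwise halt.
\end{enumerate}
Let $R$ be the algebra that Lemma~\ref{lem:factor} attaches to this program.

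Let $T$ be a non-empty computable well-founded tree, and let $v$ be the initial vertex with the corresponding input. An infinite run from $v$ passes through (1) only finitely often, and eventually always chooses $+$. There are only countably many such runs. So $L_v$ is scattered by Lemma~\ref{lem:scattered}.

For $\sigma\in T$, let $w_\sigma$ be the string of the run that arrives at (1) with $\sigma$ stored. An edge of sign $-$ begins with a direct letter, and an edge of sign $+$ begins with an inverse letter. So $w_{\sigma'}<w_\sigma$ if $\sigma'$ properly extends $\sigma$. The same holds if $\sigma'$ has the smaller entry at the first place where the two sequences differ. Thus $L_v$ contains the Kleene--Brouwer order of $T$.

The Kleene--Brouwer orders of computable well-founded trees are well-orders, and their types are unbounded in $\CK$ \cite{Sac}. If $\beta<\CK$, then also $\omega^\beta+1<\CK$. By Lemma~\ref{lem:rank}, $J_\beta\ne J_{\beta+1}$ in $\operatorname{rep}\widetilde Q$ for every $\beta<\CK$. The same then holds in $R\dmod$, of which $\operatorname{rep}\widetilde Q$ is a direct factor. Hence $\st(R)\geq\CK$.
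\end{proof}

\section{A corrected stable rank conjecture}\label{sec:conj}
The proof of Proposition~\ref{prop:key} works because rays and corays have flux of the same sign. This fails in a component of shape $\Z A_\infty^\infty$. There, the flux of a half-infinite sectional path is the difference in dimension between the path and its neighbouring parallel path, and either sign can occur. A path going out to infinity can then cancel against one coming in from infinity. This is what happens in the scattered parts of the hammocks of a string algebra. A proof of the tame case of \cite[Conjecture~1]{SSK} would have to bound how deeply such cancellations can be nested, and we have not found such a bound.

On the other hand, Theorem~\ref{thm:qs} treats tubes and $\Z A_\infty$-components alike, although the latter are typical of wild algebras. The large ranks of Theorem~\ref{thm:ck} rely on infinitely many simple modules. This suggests that the stable rank does not separate tame from wild algebras, and that the bound of \cite{SSK} holds in general.

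\begin{conj}
Every finite-dimensional $\K$-algebra $\Lambda$, tame or wild, satisfies $\st(\Lambda)<\omega^2$.
\end{conj}

By Theorem~\ref{thm:qs}, this is equivalent to $\st_\NN(\Lambda)<\omega^2$.

\end{document}
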